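\RequirePackage{amsmath}
\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\iSL}{\mathsf{iSL}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{obs}{Observation}

\begin{document}

\title{Types and Finite Models:\\
A Short Proof of Uniform Interpolation for KM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Uniform Interpolation for KM}
\institute{}
\maketitle

\begin{abstract}
F\'er\'ee and Shillito proved uniform interpolation for the intuitionistic
modal logic KM by building a terminating sequent calculus, eliminating cut,
and adapting Pitts' construction to it. We give a short, self-contained proof
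that needs no sequent calculus. Three clauses define when a world of a finite
model fits a type, and both interpolants are read off from this relation.
The construction is effective and yields interpolants of at most doubly
exponential length. It also shows that the universal quantifier of KM
satisfies the constant domain axiom, a point left open in their work.
\end{abstract}

\section{Introduction}

Uniform interpolation asks that a variable $p$ can be removed from a formula
$\phi$ optimally, in both directions. Among the formulas without $p$ there
should be a weakest one implying $\phi$, written $\forall p\phi$, and a
strongest one implied by $\phi$, written $\exists p\phi$. That is, for all
$\psi$ without $p$:
\[
\vdash\forall p\phi\to\phi\qquad
\frac{\vdash\psi\to\phi}{\vdash\psi\to\forall p\phi}\qquad
\vdash\phi\to\exists p\phi\qquad
\frac{\vdash\phi\to\psi}{\vdash\exists p\phi\to\psi}
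\]
A logic with this property can therefore simulate quantification over
propositions.

Pitts~\cite{Pit92} established the property for intuitionistic logic $\IPC$ by
a recursion over terminating proof search. Semantic proofs were found by
Shavrukov~\cite{Sha93} for the provability logic $\GL$, by Ghilardi and
Zawadowski~\cite{GZ95} for $\IPC$, and by Visser~\cite{Vis96} for both. For
the intuitionistic strong L\"ob logic $\iSL$ there is a proof of each
kind~\cite{FGGS24,VL24}.

The Kuznetsov--Muravitsky logic $\KM$~\cite{KM86,Mur14} is the extension of
$\iSL$ in which $\Box$ ranges over exactly the strict intuitionistic
successors of a world. Its uniform interpolation property is a recent theorem
of F\'er\'ee and Shillito~\cite{FS26}, whose proof is the only one we know of
in the literature. They introduce a multi-succedent calculus with thirteen
rules and prove termination, the admissibility of contraction (by a
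simultaneous induction on four statements), the admissibility of cut, and
equivalence with the axiomatic system. They then define the interpolants by a
table of twenty-six clauses and verify them against the rules. The whole
development is checked in Rocq.

We prove the same theorem directly on finite models. A \emph{type} records
which subformulas of $\phi$ hold at a world and which hold strictly above it.
Section~\ref{sec:types} introduces types and uses them to reprove the known
finite model property, so that we rely on no earlier result about $\KM$. The
proof of the theorem occupies Section~\ref{sec:UI}. There we define when a
world \emph{fits} a type, without looking at $p$, and make three observations.
Every world fits its own type. The fitting pairs form a model in which each
pair has the type it names. Fitting is expressible without $p$. The
interpolants then say ``every world from here on fits some type containing
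$\phi$'' and ``no world from here on fits a type omitting $\phi$''.
Section~\ref{sec:cons} recovers the sequent form of the theorem and settles a
point about constant domains raised in~\cite{FS26}.

The argument draws on several earlier ideas. Models made of pairs of a type
and a world, and induction on how far a type can still grow, come from
Visser~\cite{Vis96}, whose method Visser and Litak adapted to
$\iSL$~\cite{VL24}. In that method the pairs are selected by a layered
bisimulation with a second model, with auxiliary witnesses to keep track of
the layers. Our pairs are selected by a recursion inside one model, and this
bookkeeping disappears. The recursion amounts to acceptance by an automaton
that ignores $p$, as in D'Agostino and Hollenberg's treatment of the
$\mu$-calculus~\cite{DH00}. Fixed points have been used in related ways in
provability logic~\cite{Vis05,HSS25}. We need no fixed point theorem, but the
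last step of Lemma~\ref{lem:express} is a semantic form of the observation
that, over $\iSL$, guarded fixed points are computed by substituting
$\top$~\cite{VL24}. One could also approach the result through the translation
of $\KM$ into $\GL$~\cite{KM86}. That would leave the work to Shavrukov's
theorem, which we do not use.

\section{Preliminaries}\label{sec:prelim}

This section fixes the language, the axioms and the models.

\subsection{Syntax}

Formulas are built from a countably infinite set $\Prop$ of variables using
$\bot$, $\land$, $\lor$, $\to$ and $\Box$. We abbreviate $\phi\to\bot$ by
$\neg\phi$ and $\neg\bot$ by $\top$. An empty conjunction is $\top$ and an
empty disjunction is $\bot$. The set of variables of $\phi$ is $\Vars(\phi)$,
and $\phi$ is \emph{$p$-free} if $p\notin\Vars(\phi)$.

\subsection{Axiomatic system}

We write $\vdash\phi$ if $\phi$ is derivable, by modus ponens and
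necessitation (from $\alpha$ infer $\Box\alpha$), from instances of the axioms
of $\IPC$ and of the following schemes:
\[
\begin{array}{l@{\qquad}l}
\text{(K)}  & \Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta)\\
\text{(SL)} & (\Box\alpha\to\alpha)\to\alpha\\
\text{(KM)} & \Box\alpha\to(\beta\lor(\beta\to\alpha))
\end{array}
\]
These are the theorems of $\KM$, as axiomatised in~\cite{FS26}. Among them is
the completeness principle
\[
\text{(CP)}\qquad\alpha\to\Box\alpha .
\]
To recall why, put $\theta:=\alpha\land\Box\alpha$. Necessitation and (K) give
$\vdash\Box\theta\to\Box\alpha$, hence $\vdash\alpha\to(\Box\theta\to\theta)$,
and (SL) gives $\vdash\alpha\to\theta$.

\subsection{Kripke semantics}

All models in this paper are finite.

\begin{definition}
A \emph{model} $\M=(W,<,I)$ consists of a finite nonempty set $W$, a strict
partial order $<$ on $W$, and an upward closed set $I(q)\subseteq W$ for each
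variable $q$. We put $x\Vdash q$ iff $x\in I(q)$, evaluate $\bot$, $\land$ and
$\lor$ classically at each world, and let
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
x\Vdash\alpha\to\beta &
  \text{every $y\geq x$ that forces $\alpha$ forces $\beta$},\\
x\Vdash\Box\alpha & \text{every $y>x$ forces $\alpha$}.
\end{array}
\]
\end{definition}

A straightforward induction shows that forcing is \emph{persistent}: if
$x\Vdash\alpha$ and $x\leq y$, then $y\Vdash\alpha$. By \emph{induction from
the top} we mean proving a claim for $x$ assuming it for all $y>x$.

\begin{obs}\label{obs}
In any model:
\begin{enumerate}
\item $x\Vdash\alpha\to\beta$ iff $x\Vdash\Box(\alpha\to\beta)$ and
($x\nVdash\alpha$ or $x\Vdash\beta$).
\item If $x\nVdash\Box\alpha$, then some $y>x$ has $y\Vdash\Box\alpha$ and
$y\nVdash\alpha$.
\end{enumerate}
\end{obs}

For the first item, separate the cases $y>x$ and $y=x$ in the clause for
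implication. The same separation underlies the calculi of~\cite{CG15,FS26}.
For the second, take $y$ maximal among the worlds above $x$ that refute
$\alpha$.

\section{Types for $\KM$}\label{sec:types}

Let $\Sigma$ be a finite set of formulas closed under subformulas.

\begin{definition}\label{def:type}
A \emph{type} over $\Sigma$ is a pair $\tau=(\tau_0,\tau_1)$ with
$\tau_0\subseteq\tau_1\subseteq\Sigma$ and $\bot\notin\tau_0$ such that,
whenever the formula on the left belongs to $\Sigma$,
\[
\begin{array}{r@{\quad\text{iff}\quad}l}
\alpha\land\beta\in\tau_0 & \alpha\in\tau_0\text{ and }\beta\in\tau_0,\\
\alpha\lor\beta\in\tau_0 & \alpha\in\tau_0\text{ or }\beta\in\tau_0,\\
\alpha\to\beta\in\tau_0 & \alpha\to\beta\in\tau_1\text{ and }
   (\alpha\notin\tau_0\text{ or }\beta\in\tau_0),\\
\Box\alpha\in\tau_0 & \alpha\in\tau_1 .
\end{array}
\]
We write $\tau\lhd\sigma$ if $\tau_1\subseteq\sigma_0$, and
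$\tau\lhd_\alpha\sigma$ if moreover $\alpha\in\sigma_1\setminus\sigma_0$.
\end{definition}

By induction on formulas, a type is determined by $\tau_1$ and the variables
in $\tau_0$. If $\tau\lhd\sigma$, then
$\tau_0\subseteq\tau_1\subseteq\sigma_0\subseteq\sigma_1$. Hence $\lhd$ is
transitive, and
\begin{equation}\label{eq:grow}
\tau\lhd_\alpha\sigma\quad\text{implies}\quad\tau_1\subsetneq\sigma_1 .
\end{equation}
By persistence and Observation~\ref{obs}(1), each world $x$ has a type
\[
\tp(x):=\bigl(\{\alpha\in\Sigma\mid x\Vdash\alpha\},\;
              \{\alpha\in\Sigma\mid x\Vdash\Box\alpha\}\bigr).
\]
We will twice build a model whose worlds are meant to have prescribed types.
The next lemma says what has to be checked.

\begin{lemma}[Truth]\label{lem:truth}
Suppose that each world $x$ of a model is labelled by a type $\ell(x)$, and
that for all $x$:
\begin{itemize}
\item[(a)] for each variable $q\in\Sigma$, $x\Vdash q$ iff $q\in\ell(x)_0$;
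\item[(b)] $\ell(x)\lhd\ell(y)$ for all $y>x$;
\item[(c)] for each $\alpha\in\Sigma\setminus\ell(x)_1$ there is $y>x$ with
$\alpha\notin\ell(y)_0$.
\end{itemize}
Then $\ell(x)=\tp(x)$ for all $x$.
\end{lemma}

\begin{proof}
We use induction from the top. By (b), (c) and the induction hypothesis,
$\ell(x)_1$ consists of the formulas of $\Sigma$ forced at all $y>x$. So
$\ell(x)_1=\tp(x)_1$. By (a), $\ell(x)_0$ and $\tp(x)_0$ contain the same
variables, so the two types coincide. \qed
\end{proof}

Its first application is the finite model property. This result is due to
Muravitsky~\cite{Mur81} (see also~\cite{Mur14}), and a reader who knows it can
skip the proof.

\begin{proposition}[Soundness and completeness]\label{prop:compl}
$\vdash\chi$ iff $\chi$ is forced at every world of every model.
\end{proposition}

\begin{proof}
For soundness, only (SL) and (KM) need comment. If
$x\Vdash\Box\alpha\to\alpha$, then $x\Vdash\Box\alpha$ by
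Observation~\ref{obs}(2), and so $x\Vdash\alpha$. If $x\Vdash\Box\alpha$ and
$x\nVdash\beta$, then any $y\geq x$ forcing $\beta$ is strictly above $x$, and
so forces $\alpha$.

For completeness, a \emph{theory} is a set of formulas that contains all
theorems and is closed under modus ponens. It is \emph{prime} if it omits
$\bot$ and contains a disjunct of each of its disjunctions. We use the usual
extension lemma of intuitionistic logic: if a theory $T$ omits
$\gamma\to\delta$, then some prime theory includes $T\cup\{\gamma\}$ and omits
$\delta$.

Let $\nvdash\chi$, and let $\Sigma$ be the set of subformulas of $\chi$. For a
prime theory $P$, the set $P':=\{\alpha\mid\Box\alpha\in P\}$ is a theory by
necessitation and (K), and it includes $P$ by (CP). The pair
$t(P):=(\Sigma\cap P,\Sigma\cap P')$ is a type. The only case that is not
immediate is that $\Box(\alpha\to\beta)\in P$ and $\alpha\notin P$ imply
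$\alpha\to\beta\in P$. Here (KM) gives
$\alpha\lor(\alpha\to(\alpha\to\beta))\in P$. So $P$ contains the second
disjunct, and therefore $\alpha\to\beta$.

Take the types $t(P)$ as worlds, put $\tau<\sigma$ iff $\tau\lhd\sigma$ and
$\tau_1\subsetneq\sigma_1$, and let $\tau\in I(q)$ iff $q\in\tau_0$. This is a
model. Labelling each world by itself satisfies (a) and (b) of
Lemma~\ref{lem:truth}. For (c), let $\alpha\in\Sigma\setminus P'$. By (SL),
$P'$ omits $\Box\alpha\to\alpha$, so some prime $Q$ includes
$P'\cup\{\Box\alpha\}$ and omits $\alpha$. Then $t(P)\lhd_\alpha t(Q)$, and
$t(P)<t(Q)$ by~\eqref{eq:grow}. The lemma thus applies, and $t(P)\nVdash\chi$
for any prime $P$ omitting $\chi$. Such a $P$ exists because
$\nvdash\top\to\chi$. \qed
\end{proof}

\section{Uniform interpolation for $\KM$ via types}\label{sec:UI}

We first state the property to be proved.

\begin{definition}\label{def:UIP}
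$\KM$ has the \emph{uniform interpolation property} if for each formula $\phi$
and variable $p$ there are formulas $\exists p\phi$ and $\forall p\phi$ with:
\begin{enumerate}
\item \emph{$p$-freeness:} their variables lie in
$\Vars(\phi)\setminus\{p\}$;
\item \emph{implication:} $\vdash\phi\to\exists p\phi$ and
$\vdash\forall p\phi\to\phi$;
\item \emph{uniformity:} for every $p$-free $\psi$, if $\vdash\phi\to\psi$
then $\vdash\exists p\phi\to\psi$, and if $\vdash\psi\to\phi$ then
$\vdash\psi\to\forall p\phi$.
\end{enumerate}
\end{definition}

Fix $\phi$ and $p$, and put $V:=\Vars(\phi)\setminus\{p\}$. From now on, types
are taken over the set $\Sigma$ of subformulas of $\phi$. The following
definition describes the types that a world could have if we were free to
duplicate worlds and to reinterpret $p$.

\begin{definition}\label{def:fit}
By recursion from the top, a world $x$ of a model \emph{fits} a type $\tau$ if:
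\begin{itemize}
\item[(F1)] for each $q\in V$, $x\Vdash q$ iff $q\in\tau_0$;
\item[(F2)] for each $\alpha\in\Sigma\setminus\tau_1$, some $y>x$ fits some
$\sigma$ with $\tau\lhd_\alpha\sigma$;
\item[(F3)] every $y>x$ fits some $\sigma$ with $\tau\lhd\sigma$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:own}
Every world $x$ fits $\tp(x)$.
\end{lemma}

\begin{proof}
By induction from the top, each $y>x$ fits $\tp(y)$. Clause (F1) is trivial,
(F2) is Observation~\ref{obs}(2), and (F3) holds because $x<y$ implies
$\tp(x)\lhd\tp(y)$. \qed
\end{proof}

Conversely, any type that a world fits can be realised without affecting the
$p$-free formulas.

\begin{lemma}[Realisation]\label{lem:real}
For every model $\M$ there is a model $\M^*$, whose worlds are the pairs
$(x,\tau)$ such that $x$ fits $\tau$ in $\M$, in which:
\begin{itemize}
\item[(i)] $\tp(x,\tau)=\tau$;
\item[(ii)] for every $p$-free $\psi$, $(x,\tau)\Vdash\psi$ iff $x\Vdash\psi$
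in $\M$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $(x,\tau)<(y,\sigma)$ iff $x<y$ and $\tau\lhd\sigma$. Let $(x,\tau)$ force
$p$ iff $p\in\tau_0$, and force any other variable iff $x$ does. This is a
model: it is finite, it is nonempty by Lemma~\ref{lem:own}, and $\lhd$ is
transitive and implies inclusion of first components.

For (i), apply Lemma~\ref{lem:truth} with $\ell(x,\tau):=\tau$. Condition (a)
follows from (F1) and the interpretation of $p$, condition (b) from the
definition of the order, and condition (c) from (F2).

For (ii), note that by (F3) the first coordinates of the worlds strictly above
$(x,\tau)$ are exactly the worlds strictly above $x$. The same then holds with
$\geq$ in place of $>$, and (ii) follows by induction on $\psi$. \qed
\end{proof}

It remains to describe fitting by formulas. Call a condition on worlds
\emph{expressible} if there is a classical Boolean combination of statements
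``$x\Vdash\chi$'', with $\Vars(\chi)\subseteq V$, that is equivalent to it in
all models. Given an expressible condition $C$, write it in conjunctive normal
form and replace each clause
\[
x\nVdash\gamma_1\text{ or }\dots\text{ or }x\nVdash\gamma_k\text{ or }
x\Vdash\delta_1\text{ or }\dots\text{ or }x\Vdash\delta_m
\]
by the formula $\bigwedge_i\gamma_i\to\bigvee_j\delta_j$. Let $[C]$ be the
conjunction of these formulas. Its variables lie in $V$, and the semantics of
implication gives
\begin{equation}\label{eq:bracket}
x\Vdash[C]\quad\text{iff}\quad C\text{ holds at every }y\geq x .
\end{equation}
Consequently $x\Vdash\Box[C]$ iff $C$ holds at every $y>x$. So expressible
conditions are closed under Boolean operations, under ``for every $y>x$'', and
hence under ``for some $y>x$''. As there are finitely many types, they are also
closed under quantification over types.

\begin{lemma}[Expressibility]\label{lem:express}
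For each type $\tau$, fitting $\tau$ is expressible.
\end{lemma}

\begin{proof}
We use induction on $|\Sigma\setminus\tau_1|$. Call a type $\sigma$
\emph{higher} if $\sigma_1\supsetneq\tau_1$, and \emph{level} if
$\sigma_1=\tau_1$. Every $\sigma$ with $\tau\lhd\sigma$ is one or the other.
By the induction hypothesis, fitting a higher type is expressible.

Say that a world \emph{nearly fits} $\sigma$ if it satisfies (F1) and (F2) for
$\sigma$. When $\sigma$ is level, (F2) mentions only higher types,
by~\eqref{eq:grow}. So nearly fitting a level type is expressible, and this
applies to $\tau$ itself.

To express (F3) for $\tau$, let $C$ be the following expressible condition on
a world $y$:
\begin{quote}
for some $\sigma$ with $\tau\lhd\sigma$, either $\sigma$ is higher and $y$
fits it, or $\sigma$ is level and $y$ nearly fits it.
\end{quote}
We claim that $x$ satisfies (F3) for $\tau$ iff $C$ holds at every $y>x$. The
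left-to-right direction is clear. Conversely, suppose that $C$ holds at every
$y>x$ but (F3) fails. Take $y$ maximal among the worlds above $x$ that fit no
$\sigma$ with $\tau\lhd\sigma$. By $C$, the world $y$ nearly fits a level
$\sigma$ with $\tau\lhd\sigma$. By maximality, every $z>y$ fits some $\rho$
with $\tau\lhd\rho$, and then $\sigma\lhd\rho$ because $\sigma_1=\tau_1$. Thus
$y$ also satisfies (F3) for $\sigma$. So $y$ fits $\sigma$, contrary to its
choice. \qed
\end{proof}

\begin{theorem}\label{thm:main}
The logic $\KM$ has uniform interpolation, with interpolants
\begin{align*}
\exists p\phi&:=
  [\,\text{$x$ fits some type $\tau$ with $\phi\in\tau_0$}\,],\\
\forall p\phi&:=
  [\,\text{$x$ fits no type $\tau$ with $\phi\notin\tau_0$}\,].
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:express}, both formulas are well defined and have their
variables in $V$, which gives \emph{$p$-freeness}. For the other two
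properties, Proposition~\ref{prop:compl} lets us argue at a world $x$ of an
arbitrary model $\M$, using~\eqref{eq:bracket}.

\emph{Implication.} If $x\Vdash\phi$, then every $y\geq x$ has
$\phi\in\tp(y)_0$ and fits $\tp(y)$ by Lemma~\ref{lem:own}. So
$x\Vdash\exists p\phi$. If $x\Vdash\forall p\phi$, then $\phi\in\tp(x)_0$
because $x$ fits $\tp(x)$. So $x\Vdash\phi$.

\emph{Uniformity.} Let $\psi$ be $p$-free, and take $\M^*$ from
Lemma~\ref{lem:real}. Suppose that $\vdash\phi\to\psi$ and
$x\Vdash\exists p\phi$. Then $x$ fits some $\tau$ with $\phi\in\tau_0$. By (i),
$(x,\tau)$ forces $\phi$, and hence $\psi$. By (ii), $x\Vdash\psi$.

Suppose that $\vdash\psi\to\phi$ and $x\Vdash\psi$. Let $y\geq x$ fit $\tau$.
By persistence and (ii), $(y,\tau)$ forces $\psi$, and hence $\phi$. By (i),
$\phi\in\tau_0$. Therefore $x\Vdash\forall p\phi$. \qed
\end{proof}

\begin{remark}
The proof computes the interpolants, since types can be listed from
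Definition~\ref{def:type} and Lemma~\ref{lem:express} is a recursion on
$|\Sigma\setminus\tau_1|$. Let $n=|\Sigma|$. For each value of $\tau_1$, the
recursion creates at most $n$ formulas $\Box[\,\cdot\,]$ for (F2) and one for
(F3). Each bracket thus comes from a Boolean combination of at most
$m=n+(n+1)2^n$ formulas, and needs at most $2^m$ clauses with at most $m$
members each. Brackets are nested at most $2n+3$ deep, so the interpolants
have length $2^{2^{O(n)}}$.
\end{remark}

\section{Consequences for sequents and quantifiers}\label{sec:cons}

F\'er\'ee and Shillito~\cite{FS26} also formulate uniform interpolation for
sequents. Reading $\Gamma\Rightarrow\Delta$ as
$\bigwedge\Gamma\to\bigvee\Delta$, we recover their formulation by putting
\[
\textstyle
\mathsf E:=\exists p\bigwedge\Gamma\qquad\text{and}\qquad
\mathsf A:=\forall p\,(\bigwedge\Gamma\to\bigvee\Delta).
\]
The variable conditions, $\vdash\Gamma\Rightarrow\mathsf E$ and
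$\vdash\Gamma,\mathsf A\Rightarrow\Delta$ are immediate. Let $\Pi$ and
$\Theta$ be $p$-free. If $\vdash\Pi,\Gamma\Rightarrow\Theta$, then uniformity
for $\bigwedge\Pi\to\bigvee\Theta$ gives
$\vdash\Pi,\mathsf E\Rightarrow\Theta$. If
$\vdash\Pi,\Gamma\Rightarrow\Delta$, then uniformity for $\bigwedge\Pi$ gives
$\vdash\Pi\Rightarrow\mathsf A$, and so
$\vdash\Pi,\mathsf E\Rightarrow\mathsf A$. Their algebraic corollary, the
coherence of $\KM$-algebras, uses only the statement of
Theorem~\ref{thm:main} together with algebraisability, and follows as before.

They leave open whether the universal quantifier of $\KM$ obeys the constant
domain axiom. The model $\M^*$ shows that it does.

\begin{proposition}
If $\psi$ is $p$-free, then
$\vdash\forall p(\phi\lor\psi)\to(\forall p\phi\lor\psi)$.
\end{proposition}

\begin{proof}
Let $x\Vdash\forall p(\phi\lor\psi)$ and $x\nVdash\forall p\phi$ in $\M$. It
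suffices to find a world $r$, in some model, that refutes $\phi$ and agrees
with $x$ on all $p$-free formulas. Indeed, such an $r$ forces
$\forall p(\phi\lor\psi)$, hence $\phi\lor\psi$, hence $\psi$, and so
$x\Vdash\psi$.

With types taken over the subformulas of $\phi$, some $y\geq x$ fits a $\tau$
with $\phi\notin\tau_0$. If $y=x$, take $r:=(x,\tau)$ in $\M^*$. Otherwise,
restrict $\M^*$ to the upward closed set of pairs $(z,\sigma)$ with $z>x$, and
add a least world $r$ at which $p$ is false and the other variables are as at
$x$. Forcing at the pairs is unchanged, so $r\nVdash\phi$ because
$r<(y,\tau)$. By Lemma~\ref{lem:own}, every $z>x$ occurs in a pair. So $r$
agrees with $x$ on $p$-free formulas, by Lemma~\ref{lem:real}(ii) and
induction on formulas. \qed
\end{proof}

\begin{remark}
The axiom arises in~\cite{FS26} from a stronger sequent condition, namely that
$\vdash\Pi,\Gamma\Rightarrow\Delta,\Theta$ should imply
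$\vdash\Pi,\mathsf E\Rightarrow\mathsf A,\Theta$ for $p$-free $\Pi$ and
$\Theta$. No choice of interpolants satisfies that condition. Take
$\Gamma=\{p\lor q\}$, $\Delta=\{p\}$, $\Theta=\{q\}$ and $\Pi=\emptyset$.
Substituting $\top$ for $p$ in $\vdash\Gamma\Rightarrow\mathsf E$ gives
$\vdash\mathsf E$. Substituting $\bot$ for $p$ in
$\vdash\Gamma,\mathsf A\Rightarrow\Delta$ gives $\vdash\mathsf A\to\neg q$.
The condition would then yield $\vdash\neg q\lor q$, which fails on a
two-element chain.
\end{remark}

\section{Conclusion}

Uniform interpolation for $\KM$ follows from one relation between worlds and
types and three short lemmas about it. The only step with any circularity is
clause (F3), where a type may refer to another of the same level, and one
choice of a maximal world removes it. The proof is effective, but it has not
been mechanised, and it does not replace the results of~\cite{FS26} on
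termination and cut elimination, which are of independent interest.

Two questions remain. We do not know whether the doubly exponential bound is
optimal. Also, $\M^*$ need not be linear when $\M$ is, so the linear extension
of $\KM$ studied in~\cite{CG15} would need a different realisation lemma.

\end{document}
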